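\documentclass[11pt,centertags,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}

\title[Intersection of positive closed currents: a short proof]{A Short Proof of Ahn's Theorem on the Intersection of Positive Closed Currents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32U05, 32U40, 32C30}
\keywords{positive closed current, tangent current, Dinh-Sibony product}

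\begin{document}

\begin{abstract}
Ahn showed that, under an inductive integrability condition, the Dinh-Sibony product of positive closed currents of arbitrary bidegree exists and is given by an explicit integral. We give a short, self-contained proof, made of two integrations by parts and a scaling argument. The main point is that each regularized King kernel differs from a positive form that is Euclidean near the diagonal by $dd^c$ of a form supported in a thin tube. One induction then yields both the existence of tangent currents and the minimality of their $h$-dimension.
\end{abstract}
\maketitle

\section{Introduction}

Positive closed currents generalize analytic cycles, and in geometry and dynamics one often needs to intersect them. Their coefficients are only measures, so the wedge product has to be constructed, and this is possible only under some hypothesis.\medskip

In bidegree $(1,1)$, the construction rests on plurisubharmonic potentials; see Bedford-Taylor \cite{BT}, Demailly \cite{Dem} and Forn{\ae}ss-Sibony \cite{FS}. The usual hypothesis is that the potential of one factor is locally integrable with respect to the other.\medskip

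For higher bidegree, Dinh and Sibony developed superpotentials \cite{DS09} and later tangent currents \cite{DS18}. In the second theory, one dilates the tensor product of the currents along the diagonal and asks whether the dilates converge to the pull-back of a current on the diagonal. Kaufmann-Vu \cite{KV} and Huynh-Kaufmann-Vu \cite{HKV} recovered the classical products in this way. Integrability criteria valid in all bidegrees were found by Nguyen \cite{Ng25} on compact K\"ahler manifolds and by Ahn \cite{Ahn25} on domains. For later developments, see \cite{Ahn26} and \cite{CNS}.\medskip

The aim of this note is to give a short proof of the main theorem of \cite{Ahn25}, which we now recall. Let $D\subset\C^n$ be a domain with Euclidean K\"ahler form $\omega_{\rm euc}$, and let $k\ge2$. Denote by $\pi_1,\ldots,\pi_k$ the projections of $D^k$ to its factors and by $\Delta$ its diagonal, and put $u=\frac12\log\sum_{i<k}|x_i-x_k|^2$. Fix a smooth convex increasing function $\chi$ on $\R$ that vanishes on $(-\infty,-1]$ and equals the identity on $[1,\infty)$. For $\theta>0$, set
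\begin{equation}\label{eq:kernels}
u_\theta=\chi(u-\log\theta)+\log\theta,\qquad \K^0_\theta=1,\qquad \K^j_\theta=dd^cu_\theta\wedge(dd^cu)^{j-1}\quad(j\ge1).
\end{equation}
For a positive current $S$, write $\langle S\wedge(dd^cu)^j\rangle_\K$ for the weak limit of $S\wedge\K^j_\theta$ as $\theta\to0$, when it exists.

\begin{theorem}[Ahn]\label{thm:main}
Let $S_1,\ldots,S_k$ be positive closed currents on $D$ of bidegrees $(s_i,s_i)$, with $1\le s:=s_1+\cdots+s_k\le n$, and let $T=\pi_1^*S_1\wedge\cdots\wedge\pi_k^*S_k$. Assume that, successively for $i=1,\ldots,(k-1)n$,
\begin{equation}\tag{I}\label{eq:I}
u\in L^1_\loc\Big(\big\langle T\wedge\pi_k^*\omega_{\rm euc}^{kn-s-i+1}\wedge(dd^cu)^{i-1}\big\rangle_\K\Big).
\end{equation}
Then $T$ has exactly one tangent current along $\Delta$, and its $h$-dimension is minimal. Its shadow is the positive closed $(s,s)$-current $(S_1\wedge\cdots\wedge S_k)_K$ on $D$ given by
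\begin{equation}\label{eq:main}
\big\langle(S_1\wedge\cdots\wedge S_k)_K,\varphi\big\rangle=\int_{D^k\setminus\Delta}u\,T\wedge(dd^cu)^{(k-1)n-1}\wedge dd^c\Phi .
\end{equation}
Here $\varphi$ is a test $(n-s,n-s)$-form on $D$, and $\Phi$ is any test form on $D^k$ of the same bidegree that equals $\pi_k^*\varphi$ near $\Delta$. Thus the Dinh-Sibony product of $S_1,\ldots,S_k$ exists and is $(S_1\wedge\cdots\wedge S_k)_K$.
\end{theorem}

The word ``successively'' means that each condition ensures the existence of the measure in the next one. We prove this too, as well as the absolute convergence of \eqref{eq:main}. The hypothesis is Condition (I) of \cite[Definition 4.2 and Remark 4.3]{Ahn25}. In the introduction of that paper, the last value of $i$ is printed as $n$. This is the same when $k=2$ and is a misprint when $k\ge3$; see Remark \ref{rmk:range}. The assumptions made there on the shape of $D$ are not needed.\medskip

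Here is the idea. Choose linear coordinates $(z,w)$ with $\Delta=\{w=0\}$ and $u=\log|w|$. The mass of the dilates of $T$ is the sum of finitely many terms $\nu_j$, obtained by integrating $T$ against $\eps^{-2j}(dd^c|w|^2)^j$ and a power of $dd^c|z|^2$ over the tube $|w|\le\eps$. We must show that the last term is bounded and that the others tend to $0$. The hypothesis controls the same integrals with $\K^j_\eps$ in place of $\eps^{-2j}(dd^c|w|^2)^j$, but $\K^j_\eps$ vanishes near $\Delta$ for $j\ge1$. We fill this hole by adding $dd^c$ of a $(j-1,j-1)$-form supported in the tube $|w|\le e\eps$. By Stokes' formula, the correction is bounded by a multiple of $\nu_{j-1}$, which tends to $0$ by induction. This is Lemma \ref{lem:fill}.\medskip

In \cite{Ahn25}, tangent currents are shown to exist by means of a second family of kernels, which is compared with the first in blow-up coordinates (Proposition 2.14, Theorem 2.15 and Lemma 2.16 there). Their $h$-dimension and shadow are then found through a comparison on the projective compactification, with cut-offs at infinity (Proposition 2.8 and Theorem 2.13 there). With Lemma \ref{lem:fill}, none of these steps is needed. Nor do we use the Lelong-Jensen formulas on vector bundles and the uniqueness criteria of \cite{Ng21,NT} that underlie \cite{Ng25}.\medskip

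The remaining ingredients have earlier sources, although we prove all that we use. Lemma \ref{lem:stokes} condenses the integration by parts in \cite[Lemma 3.3 and Proposition 3.11]{Ahn25}. Proposition \ref{prop:criterion} follows the scheme of \cite[Section 3]{HKV} and contains a local form of \cite[Lemma 3.4]{DS18}. Up to indexing, the $\nu_j$ are the tube averages of \cite{Ng21}. Modifying a weight inside a ball and applying Stokes' formula is a classical device in the theory of Lelong numbers \cite[Chapter III]{Dem}. Our contribution is to apply it to the kernels $\K^j_\theta$ and so reduce the theorem to one induction.\medskip

Section \ref{sec:tangent} gives a convergence criterion for dilates. Section \ref{sec:integrability} verifies it under the integrability condition, and Section \ref{sec:intersection} specializes to tensor products.\medskip

\noindent{\bf Notations.} We normalize $dd^c=\frac{\sqrt{-1}}{\pi}\partial\bar\partial$. Test forms are smooth and compactly supported, and $\|\cdot\|_\infty$ is the supremum of the coefficients of a form. For a measure $\kappa$, we write $|\kappa|$ for its variation and $\|\kappa\|$ for its total mass. The closed ball of radius $\eps$ about $0$ in $\C^r$ is $B_\eps$. We fix a smooth function $\rho:\C^r\to[0,1]$ supported in $B_1$ and equal to $1$ near $0$. As in the definition of the Dinh-Sibony product, the tensor product $T$ is understood to be positive, which is automatic for strongly positive $S_i$. Only the weak positivity of $T$ is used.

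\section{Tangent Currents}\label{sec:tangent}

Tangent currents originate in \cite{DS18}. We use the local version of \cite{KV,Vu}, as does \cite{Ahn25}. This section reduces their study to mass estimates and the existence of one limit.\medskip

Let $r\ge1$ and $E=D\times\C^r$, with coordinates $(z,w)$ and projection $\pi:E\to D$. We regard $E$ as the normal bundle of $V=D\times\{0\}$, and identify forms on $D$ or $\C^r$ with their pull-backs to $E$. Put
\[
\beta=dd^c|z|^2,\qquad\gamma=dd^c|w|^2,\qquad u=\log|w|,\qquad A_\lambda(z,w)=(z,\lambda w).
\]
In Sections \ref{sec:tangent} and \ref{sec:integrability}, $U$ is an open neighborhood of $V$ in $E$, and $T$ is any positive closed current on $U$ of bidimension $(m,m)$, where $m=q+r$ and $0\le q\le n$. The dilate $T_\lambda=(A_\lambda)_*T$ is defined near any given compact subset of $E$ once $|\lambda|$ is large.

\begin{definition}
A holomorphic admissible map is a biholomorphism $\tau$ from an open set $U'\subset U$ onto an open subset of $E$ that fixes $V\cap U'$ pointwise and induces the identity on its normal bundle. A tangent current of $T$ along $V$ is a current $T_\infty$ on $E$ that is, locally over $V$, the limit of $(A_\lambda)_*\tau_*T$ for such maps $\tau$ and one sequence $\lambda\to\infty$.

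Its $h$-dimension is the largest $h$ with $T_\infty\wedge\beta^h\ne0$, and is called minimal if $T_\infty\wedge\beta^{q+1}=0$. In that case, its shadow is $\pi_*(T_\infty\wedge\Omega)$. Here $T_\infty$ is extended trivially to $D\times\P^r$, and $\Omega$ is a smooth closed $(r,r)$-form with integral $1$ on each fiber.
\end{definition}

\begin{remark}\label{rmk:enough}
\normalfont Suppose that $T_\lambda\to\pi^*R$ as $\lambda\to\infty$, where $R$ is a positive closed current of bidimension $(q,q)$ on $D$. Then $\pi^*R$ is the only tangent current. Indeed, an admissible map has the form $\tau(z,w)=(z+O(|w|),w+O(|w|^2))$. So the holomorphic maps $\tau_\lambda=A_\lambda\circ\tau\circ A_\lambda^{-1}$ and their inverses tend to the identity, locally uniformly with all derivatives, and $(A_\lambda)_*\tau_*T=(\tau_\lambda)_*T_\lambda\to\pi^*R$ (cf.\ \cite[Proposition 2.5]{KV}). The $h$-dimension is minimal because $R\wedge\beta^{q+1}=0$, and the shadow is $R$ by the projection formula.
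\end{remark}

Define $u_\theta$ and $\K^j_\theta$ by \eqref{eq:kernels}. Since $u_\theta$ is constant for $|w|\le\theta/e$ and equals $u$ for $|w|\ge e\theta$, the forms $\K^j_\theta$ are smooth, closed and strongly positive, and
\begin{equation}\label{eq:K}
A_\lambda^*\K^j_1=\K^j_{1/|\lambda|},\qquad \K^j_\theta=(dd^cu)^j\ \text{ for }|w|\ge e\theta .
\end{equation}
The classical identity $(dd^cu)^r=\delta_0$ on $\C^r$ and Stokes' formula show that $\K^r_\theta$ is supported in $B_{e\theta}$ and has integral $1$ over $\C^r$.\medskip

The space of $(l,l)$-covectors has a basis consisting of products of $l$ positive $(1,1)$-covectors \cite[Lemma III.1.4]{Dem}, and we may scale each factor to be at most the Euclidean form. Hence a positive current $S$ of bidimension $(l,l)$ on an open subset of $E$ satisfies
\begin{align}
|S\wedge\Psi|&\le C\|\Psi\|_\infty\,S\wedge(\beta+\gamma)^l,\label{eq:pos1}\\
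|S\wedge\eta\wedge\psi|&\le C\|\eta\|_\infty\|\psi\|_\infty\,S\wedge\gamma^j\wedge\beta^{l-j},\label{eq:pos2}
\end{align}
where $C$ depends only on the dimensions. Here $\Psi$ is an $(l,l)$-form on $E$, $\eta$ is a $(j,j)$-form on $\C^r$, and $\psi$ is an $(l-j,l-j)$-form on $D$.\medskip

For a compact set $L\subset D$, $0\le j\le r$ and small $\eps>0$, put
\[
\nu_j(L,\eps)=\eps^{-2j}\int_{L\times B_\eps}T\wedge\gamma^j\wedge\beta^{m-j}.
\]

\begin{proposition}\label{prop:criterion}
Assume the following.
\begin{enumerate}
\item[(a)] For each compact $L\subset D$, as $\eps\to0$, $\nu_j(L,\eps)\to0$ for $j<r$ and $\nu_r(L,\eps)$ stays bounded.
\item[(b)] For each test $(q,q)$-form $\varphi$ on $D$, the limit $\langle R,\varphi\rangle:=\lim_{\theta\to0}\int T\wedge\K^r_\theta\wedge\varphi$ exists.
\end{enumerate}
Then $R$ is a positive closed current on $D$, and $T_\lambda\to\pi^*R$ as $\lambda\to\infty$.
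\end{proposition}

\begin{proof}
For $b>0$, a change of variables gives
\[
\int_{L\times B_b}T_\lambda\wedge\gamma^j\wedge\beta^{m-j}=b^{2j}\nu_j(L,b/|\lambda|).
\]
By (a), the currents $T_\lambda$ have locally bounded mass as $\lambda\to\infty$. It therefore suffices to identify the limit $S$ of a convergent sequence of them. This limit is positive and closed, and $S\wedge\gamma^j\wedge\beta^{m-j}=0$ for $j<r$.

Let $\Psi$ be a monomial of bidegree $(m,m)$ in the differentials of the coordinates, having $a$ factors among the $dz_i,d\bar z_i$. For $t>0$, inequality \eqref{eq:pos1} in the coordinates $(tz,w)$ reads
\[
t^a|S\wedge\Psi|\le C\,S\wedge(t^2\beta+\gamma)^m=C\binom mr t^{2q}\,S\wedge\gamma^r\wedge\beta^q .
\]
Letting $t\to\infty$, we get $S\wedge\Psi=0$ whenever $a>2q$, that is, whenever $\Psi$ omits some $dw_i$ or $d\bar w_i$. Thus $S=\sum S_{IJ}\,dz_I\wedge d\bar z_J$. Since $dS=0$, the distributions $S_{IJ}$ do not depend on $w$. So $S=\pi^*R'$ for a positive closed current $R'$ on $D$. Finally, $\K^r_1$ has compact support in $\C^r$ and integral $1$, so \eqref{eq:K} and (b) give
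\[
\langle R',\varphi\rangle=\langle S,\K^r_1\wedge\varphi\rangle=\lim\int T\wedge\K^r_{1/|\lambda|}\wedge\varphi=\langle R,\varphi\rangle.\qedhere
\]
\end{proof}

\section{Integrability Conditions}\label{sec:integrability}

We now derive (b) and (a) from the integrability condition, each by one integration by parts.

\begin{definition}
For $0\le j\le r$, put $\mu_{j,\theta}=T\wedge\K^j_\theta\wedge\beta^{m-j}$. Let $\mu_j$ be the weak limit of these positive measures on $U$ as $\theta\to0$, when it exists. A test form $\Phi$ on $U$ is called adapted if it coincides near $V$ with a test form $\varphi$ on $D$.
\end{definition}

The measure $\mu_0=T\wedge\beta^m$ always exists, and $\mu_j=T\wedge(dd^cu)^j\wedge\beta^{m-j}$ outside $V$ by \eqref{eq:K}. As $u=-\infty$ on $V$, the condition $u\in L^1_\loc(\mu_j)$ implies $\mu_j(V)=0$. By compactness of the supports, an adapted form $\Phi$ equals $\varphi$ on $D\times B_\delta$ for some $\delta>0$.

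\begin{lemma}\label{lem:stokes}
Let $0\le j<r$. Suppose that $\mu_j$ exists and that $u\in L^1_\loc(\mu_j)$. Then, for every adapted form $\Phi$ of bidegree $(m-j-1,m-j-1)$,
\begin{equation}\label{eq:stokes}
\lim_{\theta\to0}\int T\wedge\K^{j+1}_\theta\wedge\Phi=\int_{U\setminus V}u\,T\wedge(dd^cu)^j\wedge dd^c\Phi,
\end{equation}
and the last integral converges absolutely. Moreover, $\mu_{j+1}$ exists.
\end{lemma}

\begin{proof}
Let $\Phi=\varphi$ on $D\times B_\delta$, and let $L=\supp\varphi$. For $\sigma>0$, consider
\[
\kappa_\sigma=T\wedge\K^j_\sigma\wedge dd^c\Phi,\qquad \kappa=\mathbf 1_{U\setminus V}\,T\wedge(dd^cu)^j\wedge dd^c\Phi .
\]
They are carried by $\supp\Phi$ and agree where $|w|>e\sigma$. Where $|w|<\delta$, they are carried by $L\times B_\delta$, and \eqref{eq:pos2} gives $|\kappa_\sigma|\le C\mu_{j,\sigma}$ and $|\kappa|\le C\mu_j$, with $C$ independent of $\sigma$. Hence $\kappa$ is a finite measure, $u\in L^1(|\kappa|)$, and
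\[
\limsup_{\sigma\to0}\|\kappa_\sigma-\kappa\|\le2C\mu_j(L\times B_\eps)\qquad\text{for }0<\eps<\delta .
\]
Since $\mu_j(V)=0$, it follows that $\|\kappa_\sigma-\kappa\|\to0$.

If $\sigma<\theta/e^2$, then $\K^{j+1}_\theta=dd^cu_\theta\wedge\K^j_\sigma$, because $dd^cu_\theta$ vanishes for $|w|\le\theta/e$. Applying Stokes' formula to the closed current $T\wedge\K^j_\sigma$ and letting $\sigma\to0$, we obtain
\[
\int T\wedge\K^{j+1}_\theta\wedge\Phi=\lim_{\sigma\to0}\int u_\theta\,d\kappa_\sigma=\int u_\theta\,d\kappa .
\]
For $\theta\le1/e$ we have $u\le u_\theta\le\max(u,0)$, so \eqref{eq:stokes} follows by dominated convergence.

Taking $\Phi=f\beta^{m-j-1}$, we see that $\int f\,d\mu_{j+1,\theta}$ converges for every adapted function $f$. Any test function $g$ on $U$ is the uniform limit, as $\delta\to0$, of the adapted functions $g\big(z,(1-\rho(w/\delta))w\big)$, whose supports stay in a compact subset of $U$. So the positive measures $\mu_{j+1,\theta}$ have locally bounded mass and only one limit.
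\end{proof}

The lemma makes the next definition meaningful. It is Condition $(\mathrm K-\max)$ of \cite{Ahn25}.

\begin{definition}
The current $T$ satisfies Condition $(\mathrm K)$ if $u\in L^1_\loc(\mu_j)$ successively for $j=0,\ldots,r-1$.
\end{definition}

\begin{theorem}\label{thm:general}
If $T$ satisfies Condition $(\mathrm K)$, then $T_\lambda\to\pi^*R$ as $\lambda\to\infty$, where $R$ is a positive closed current on $D$. For every test $(q,q)$-form $\varphi$ on $D$ and every test $(q,q)$-form $\Phi$ on $U$ equal to $\varphi$ near $V$,
\begin{equation}\label{eq:general}
\langle R,\varphi\rangle=\int_{U\setminus V}u\,T\wedge(dd^cu)^{r-1}\wedge dd^c\Phi .
\end{equation}
\end{theorem}

The mass estimates come from the following lemma.

\begin{lemma}\label{lem:fill}
Suppose that $\mu_0,\ldots,\mu_r$ exist and that $\mu_j(V)=0$ for $j<r$. Then condition {\rm(a)} of Proposition \ref{prop:criterion} holds.
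\end{lemma}

\begin{proof}
Choose a smooth convex function $F$ on $\R$ with $F'(t)=e^{2t}/2$ for $t\le0$ and $F(t)=t$ for $t\ge1$. Then $v=F(u)$ is a smooth plurisubharmonic function on $\C^r$, with $dd^cv=\gamma/4$ on $B_1$ and $v=u=\chi(u)$ for $|w|\ge e$.

We use induction on $j$. First, $\nu_0(L,\eps)=\mu_0(L\times B_\eps)\to0$. Let $1\le j\le r$, and assume that $\nu_{j-1}(L',\eps)\to0$ for every compact $L'\subset D$. The form
\[
\eta=v\,(dd^cv)^{j-1}-\chi(u)\,(dd^cu)^{j-1}
\]
is smooth on $\C^r$, is supported in $B_e$, and satisfies $(dd^cv)^j=\K^j_1+dd^c\eta$. Put $\eta_\eps=A_{1/\eps}^*\eta$. Then $\K^j_\eps+dd^c\eta_\eps$ is strongly positive and equals $(2\eps)^{-2j}\gamma^j$ on $B_\eps$. Also, $\eta_\eps$ is supported in $B_{e\eps}$, and $\|\eta_\eps\|_\infty=\eps^{-2(j-1)}\|\eta\|_\infty$.

Take a test function $g\ge0$ on $D$ with $g=1$ on $L$. Put $f=g(z)\rho(w/\delta)$, with $\delta$ so small that $\supp f\subset U$. For small $\eps$, we have $f=g$ near $D\times B_{e\eps}$, so positivity and Stokes' formula give
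\begin{align*}
4^{-j}\nu_j(L,\eps)&\le\int f\,T\wedge(\K^j_\eps+dd^c\eta_\eps)\wedge\beta^{m-j}\\
&=\int f\,d\mu_{j,\eps}+\int T\wedge\eta_\eps\wedge dd^cg\wedge\beta^{m-j}.
\end{align*}
By \eqref{eq:pos2}, the last term is $O\big(\nu_{j-1}(\supp g,e\eps)\big)$, which tends to $0$. Letting $\eps\to0$ and then $\delta\to0$, we find
\[
\limsup_{\eps\to0}\nu_j(L,\eps)\le4^j\int_Vg\,d\mu_j .
\]
The right-hand side is finite, and it is zero when $j<r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
By Lemma \ref{lem:stokes}, the measures $\mu_0,\ldots,\mu_r$ exist, and those with $j<r$ have no mass on $V$. So Lemma \ref{lem:fill} gives (a). Given $\varphi$, forms $\Phi$ as in the statement exist, for instance $\rho(w/\delta)\varphi$ with $\delta$ small. For any of them, $\K^r_\theta\wedge\varphi=\K^r_\theta\wedge\Phi$ when $\theta$ is small, since $\K^r_\theta$ is supported in $B_{e\theta}$. Hence \eqref{eq:stokes} with $j=r-1$ gives (b), with the limit \eqref{eq:general}. Proposition \ref{prop:criterion} completes the proof.
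\end{proof}

\begin{remark}
\normalfont The proof uses less than Condition $(\mathrm K)$. It suffices that $\mu_0,\ldots,\mu_{r-1}$ exist and have no mass on $V$, and that $u$ is locally integrable with respect to the last one.
\end{remark}

\section{Intersection of Positive Closed Currents}\label{sec:intersection}

It remains to apply Theorem \ref{thm:general} to $T=\pi_1^*S_1\wedge\cdots\wedge\pi_k^*S_k$ and the diagonal.

\begin{definition}[{\cite[Definition 5.9]{DS18}}]
If $T$ has a unique tangent current along $\Delta$ and its $h$-dimension is minimal, then its shadow is called the Dinh-Sibony product of $S_1,\ldots,S_k$.
\end{definition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Use the coordinates $z=x_k$ and $w=(x_1-x_k,\ldots,x_{k-1}-x_k)$. They identify $D^k$ with a neighborhood $U$ of $V=\Delta$ in $D\times\C^r$, with
\[
r=(k-1)n,\qquad q=n-s,\qquad m=kn-s,\qquad u=\log|w|,\qquad\pi_k=\pi .
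\]
Up to a positive constant, the $i$-th measure in \eqref{eq:I} is $\mu_{i-1}$. So the hypothesis is Condition $(\mathrm K)$. By Theorem \ref{thm:general}, $T_\lambda\to\pi^*R$, where $R$ is the positive closed $(s,s)$-current given by \eqref{eq:main}. By Remark \ref{rmk:enough}, $\pi^*R$ is the only tangent current, its $h$-dimension is minimal, and its shadow is $R$.
\end{proof}

\begin{remark}\label{rmk:range}
\normalfont For $k\ge3$, the index $i$ in \eqref{eq:I} cannot stop at $n$. If $i\le n$, then $kn-s-i+1>n$, so the first $n$ conditions hold for all currents. Now take $k=n=3$, let $D$ be a ball, and let $S_1=S_2=S_3=[H]$ for a hyperplane section $H$ of $D$. The tangent current is $[H\times\C^4]$, whose $h$-dimension is $2$, whereas the minimal value is $0$. The range $1\le i\le(k-1)n$ is the one with which the theorem is restated and proved in \cite[Section 4]{Ahn25}.
\end{remark}

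\end{document}
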